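# Pattern Counting in Hereditary and Monotone Graph Classes: Intermediate Problems, Layered Wheels, and the Limits of Dichotomies

Claude

*Autonomous unpublished manuscript*

## Abstract

How hard is it to count a small pattern $H$ in a large host $G$ when both come from prescribed classes? Bressan, Goldberg, Meeks and Roth proved dichotomies into fixed-parameter tractable and #W[1]-hard cases for hereditary pattern classes and monotone host classes. They asked whether these extend to hereditary host classes, and to arbitrary pattern classes. Under the Exponential Time Hypothesis, we show that neither extension exists. Our contributions are:

- We construct a decidable hereditary class on which finding and counting $k$-cliques are neither fixed-parameter tractable nor W[1]-hard.
- We obtain the same for counting copies and induced copies in a monotone class of 2-degenerate graphs. We also obtain it for counting homomorphisms from a hereditary class to a monotone class.
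- In each setting we find infinitely many pairwise inequivalent problems, and we show that no countable list of unavoidable host classes characterises intractability.

The proofs apply the theory of pattern counting in degenerate graphs at two scales. We show that $k$-clique stays hard on graphs whose small subgraphs are all degenerate. We then exhibit patterns of large girth and large treewidth that are easy to count in degenerate hosts.

## 1 Extended Abstract

Fix a class $\mathcal H$ of patterns and a class $\mathcal G$ of hosts. For $H\in\mathcal H$ and $G\in\mathcal G$, three counting problems arise:

- $\#\mathrm{Sub}(\mathcal H\to\mathcal G)$: count the subgraphs of $G$ isomorphic to $H$.
- $\#\mathrm{IndSub}(\mathcal H\to\mathcal G)$: count the induced subgraphs of $G$ isomorphic to $H$.
- $\#\mathrm{Hom}(\mathcal H\to\mathcal G)$: count the homomorphisms from $H$ to $G$.

Such a problem is *fixed-parameter tractable* (FPT) if it can be solved in time $f(|H|)\cdot|G|^{O(1)}$. For unrestricted hosts, each of the three is either FPT or #W[1]-hard [CM14, CTW08, DJ04]. For arbitrary pairs of classes there is no such dichotomy [RW20]. It is therefore natural to impose closure properties. A class is *hereditary* if it is closed under induced subgraphs, and *monotone* if it is closed under subgraphs.

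Bressan, Goldberg, Meeks and Roth [BGMR24] classified $\#\mathrm{Sub}$ and $\#\mathrm{IndSub}$ for hereditary $\mathcal H$ and monotone $\mathcal G$. They classified $\#\mathrm{Hom}$ when both classes are monotone. They left two questions open:

1. Do the classifications extend to hereditary $\mathcal G$?
2. Do they extend to arbitrary $\mathcal H$ if $\mathcal G$ stays monotone? Here they conjectured that an explicit combinatorial criterion for tractability exists.

We prove that there is no dichotomy in either setting, and no criterion in terms of countably many unavoidable host classes.

Section 1.1 reviews earlier work and Section 1.2 states our results. Sections 1.3 and 1.4 outline the proofs, and Section 1.5 lists what remains open.

### 1.1 Related work

On the algorithmic side, Chiba and Nishizeki [CN85] count cliques in degenerate graphs in linear time. Bressan [Bre21] extended their method to other patterns through dag tree decompositions. Bressan and Roth [BR21] classified $\#\mathrm{Sub}$ and $\#\mathrm{IndSub}$ for all pattern classes when the degeneracy of the host is a parameter. Their work rests on a contrast that we use throughout. A part of the pattern is cheap in a degenerate host if it is reachable from few vertices. Yet hardness can be moved into degenerate hosts by *F-gadgets*, which replace vertices by connected sets and subdivide edges.

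On the hardness side, proofs for closed host classes typically locate an unavoidable family inside the class. The families in [BGMR24] are cliques, bicliques and subdivided cliques. A longer list is used for first-order model checking on hereditary classes [DMT24]. For independent sets, a classification is being pursued for classes with one forbidden induced subgraph [BBCTW20].

Intermediate problems go back to Ladner [Lad75], and in parameterized complexity to Downey and Fellows [DF93]. The result closest to ours is due to Roth and Wellnitz [RW20], who showed that every problem in #W[1] is equivalent to some $\#\mathrm{Hom}(\mathcal H\to\mathcal G)$. Their theorem imposes no closure property on $\mathcal G$.

Closure is a real obstacle. Ladner's method deletes all hard instances in long ranges of sizes. In a closed class, the subgraphs of a larger hard instance fill those ranges again.

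### 1.2 Our Results

All results assume the Exponential Time Hypothesis (ETH). A problem is *intermediate* if it is neither FPT nor W[1]-hard under parameterized Turing reductions. In particular, it is not #W[1]-hard. Both exclusions hold for arbitrary functions $f$, so they do not arise from questions of computability.

| Problem | Patterns | Hosts | Dichotomy? |
|---|---|---|---|
| #Sub, #IndSub | hereditary | monotone | yes [BGMR24] |
| #Hom | monotone | monotone | yes [BGMR24] |
| #Sub, #IndSub, #Hom | cliques | hereditary | no (Theorem 1) |
| #Sub, #IndSub | arbitrary | monotone | no (Theorem 2) |
| #Hom | hereditary | monotone | no (Theorem 3) |

*Table 1: Known dichotomies and our results.*

#### 1.2.1 Hereditary Hosts: Cliques

**Theorem 1.** *There is a decidable hereditary class of graphs on which both finding and counting $k$-cliques are intermediate.*

Cliques form a hereditary pattern class, and for them the three counts agree up to a factor $k!$. So the first question has a negative answer for all three problems. By complementation, the theorem also holds for independent sets.

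#### 1.2.2 Monotone Hosts: Subgraphs and Homomorphisms

**Theorem 2.** *There are a decidable class $\mathcal H$ and a decidable monotone class $\mathcal G$ of 2-degenerate graphs such that $\#\mathrm{Sub}(\mathcal H\to\mathcal G)$, $\#\mathrm{IndSub}(\mathcal H\to\mathcal G)$ and their decision versions are intermediate.*

For homomorphisms, the dichotomy already fails with hereditary patterns.

**Theorem 3.** *There are a decidable hereditary class $\mathcal H$ and a decidable monotone class $\mathcal G$ such that $\#\mathrm{Hom}(\mathcal H\to\mathcal G)$ is intermediate.*

#### 1.2.3 No List of Obstructions

Each theorem comes with a whole family of host classes. Fix the pattern class, and write $P(\mathcal G)$ for the counting problem on hosts from $\mathcal G$.

**Theorem 4.** *In each setting of Theorems 1–3 there are host classes $\mathcal G_A$, for $A\subseteq\mathbb N$, with the stated closure property, such that:*

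1. *$\mathcal G_A\cap\mathcal G_B=\mathcal G_{A\cap B}$, and $\mathcal G_A$ is decidable if $A$ is.*
2. *$P(\mathcal G_A)$ is FPT if and only if $A$ is finite.*
3. *$P(\mathcal G_A)$ reduces to $P(\mathcal G_B)$ if and only if $A\setminus B$ is finite.*
4. *$P(\mathcal G_B)$ is not W[1]-hard if $\mathbb N\setminus B$ is infinite.*

**Corollary 5.** *In none of these settings is there a countable list $\mathcal O_1,\mathcal O_2,\dots$ of classes such that, for every host class $\mathcal G$ with the stated closure property, $P(\mathcal G)$ fails to be FPT exactly when $\mathcal G$ contains some $\mathcal O_i$.*

*Proof.* Take uncountably many infinite subsets of $\mathbb N$ with pairwise finite intersections. Given such a list, two of these sets, $A$ and $B$, have $\mathcal O_i\subseteq\mathcal G_A\cap\mathcal G_B$ for the same $i$. But $P(\mathcal G_{A\cap B})$ is FPT. ∎

### 1.3 Overview of our Techniques: Upper Bounds

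In each setting we define a closed class $\mathcal T$ of *tame* hosts on which the problem is FPT. For Theorem 2, the algorithm of Chiba and Nishizeki suffices.

Theorems 1 and 3 are harder, because the pattern class is hereditary and a single tame class must serve all pattern sizes. We need graphs $F_k$ with three properties:

- large treewidth, so that they encode hard problems;
- large girth, so that small patterns see only forests;
- easy homomorphism counting in degenerate hosts.

The third property seems to conflict with the second, since the usual examples are cliques and bicliques. We show that a variant of the *layered wheels* of Sintiari and Trotignon [ST21] has all three. Under every orientation, it has a tree decomposition in which each bag is reachable from seven vertices.

### 1.4 Overview of our Techniques: Lower Bounds

We split an instance of $k$-clique into polynomially many instances in which all subgraphs on at most $g$ vertices are $2k^3$-degenerate. Here $g$ tends to infinity with the size of the instance. A random partition of the edges would achieve this. We obtain a deterministic one from a polynomial with generic coefficients, in the spirit of Bukh's random algebraic method [Buk15].

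Gadgets in the style of [BR21] turn the resulting instances into hosts whose small subgraphs are all tame. Adding such a host to a closed class creates no hard instances of small size. Ladner's method, in the uniform form of Schöning [Sch82], then applies.

### 1.5 Conclusions and Open Questions

The conjecture of [BGMR24] does not define what an explicit criterion is. We refute it in two precise forms: as a dichotomy into FPT and #W[1]-hard cases, and as a countable list of unavoidable host classes. We do not exclude a criterion of some other kind for fixed-parameter tractability alone. Our classes are also built by diagonalisation, which leaves the following question.

**Open Problem.** Is there a dichotomy for host classes defined by finitely many forbidden subgraphs, or by finitely many forbidden induced subgraphs?

## 2 Preliminaries

**Graphs.** Graphs are finite and simple, and $|G|$ is the number of vertices. We write $G+G'$ for the disjoint union, and $G^{(1)}$ for the graph obtained by subdividing each edge once. A graph is *$d$-degenerate* if each nonempty subgraph has a vertex of degree at most $d$. Such a graph has no $K_{d+1,d+1}$ subgraph, and an acyclic orientation with out-degrees at most $d$ can be found in polynomial time.

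**Parameterized complexity.** Membership of the input in $\mathcal H\times\mathcal G$ is a promise. A *reduction* is an oracle algorithm with running time $f(|H|)\cdot|G|^{O(1)}$ whose queries satisfy the promise of the target problem and have parameter at most $f(|H|)$. A problem is W[1]-hard if $k$-clique reduces to it. Our algorithms have computable $f$, and our lower bounds allow any $f$. The notation $O_k(\cdot)$ hides factors depending on $k$ only.

An instance of $\mathrm{ColClique}_k$ of *size* $n$ is a $k$-partite graph $X$ with parts $V_1,\dots,V_k$ of $n$ vertices each. The question is whether $X$ has a $k$-clique.

Under ETH there is $\alpha>0$ such that, for every fixed graph of average degree $d$, colourful copies of it cannot be detected in time $O(n^{\alpha d})$ [CDNW25]. Applying this to cliques gives the only consequence of ETH that we use.

**Fact 6.** *Under ETH there is an integer $\kappa\ge2$ such that, for every integer $c\ge2$, the problem $\mathrm{ColClique}_{\kappa c}$ cannot be solved in time $O(n^c)$.*

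**Clique cutsets.** A *clique cutset* is a clique, possibly empty, whose deletion leaves a disconnected graph.

**Fact 7** (Tarjan [Tar85]). *Given a graph, one can compute in polynomial time a tree decomposition in which every bag induces a subgraph without a clique cutset.*

## 3 Local Degeneracy

### 3.1 Sparsifying All Small Subgraphs

**Lemma 8** (Sparsification). *There are a constant $c$ and a computable function $g(k,n)$, non-decreasing and unbounded in $n$, with the following property. For each $k\ge4$, given an instance $X$ of $\mathrm{ColClique}_k$ of size $n$, one can compute in time $O_k(n^c)$ a list of spanning subgraphs of $X$ such that:*

1. *every $k$-clique of $X$ lies in exactly one graph of the list;*
2. *in each graph of the list, every subgraph on at most $g(k,n)$ vertices is $2k^3$-degenerate.*

*Proof.* Put $s=k^2$ and $\ell=\max(1,\lceil(\log_2 n)/s\rceil)$. Construct the field $\mathbb F=\mathbb F_2(\theta)$ of order $2^\ell$ by exhaustive search, and identify each part $V_i$ with a subset of $\mathbb F^s$.

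For an integer $g\ge1$, define three quantities:

- $\Delta=gs+2$;
- $N$, the number of monomials of degree at most $\Delta$ in $2s$ variables;
- $M=(3N\Delta^2)^N$.

Let $g=g(k,n)$ be the largest integer with $M^N\le\ell$. If there is none, set $g=0$ and output $X$ itself.

Otherwise, list the $N$ monomials in some order. Let $p$ be the polynomial whose $i$-th coefficient is $\lambda_i=\theta^{M^{i-1}}$, viewed as a map $\mathbb F^s\times\mathbb F^s\to\mathbb F$.

**Claim.** *For every $\gamma\in\mathbb F$, any $m\le g$ vertices of the bipartite graph $\{(x,y):p(x,y)=\gamma\}$ span at most $ms+1$ edges.*

*Proof.* Suppose that they span $e=ms+2\le\Delta$ distinct edges. Let $\xi$ be the vector of the $ms$ coordinates of these vertices. The edges give $e$ linear equations in $\lambda_1,\dots,\lambda_N$. Their coefficients are monomials in $\xi$ of degree at most $\Delta$.

Polynomials of degree $e-1$ interpolate arbitrary values at $e$ distinct points, so the system has rank $e$. Choose $e$ columns with determinant $\delta(\xi)\ne0$, and let $\lambda'$ consist of the other $N-e$ coefficients.

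By Cramer's rule there are polynomials $R_1,\dots,R_N$ over $\mathbb F_2$ such that
$$\delta(\xi)\,\lambda_i=R_i(\xi,\gamma,\lambda')\qquad(1\le i\le N).$$
For an entry of $\lambda'$, the polynomial $R_i$ is simply $\delta$ times the corresponding variable. All of $\delta,R_1,\dots,R_N$ have degree at most $\Delta^2+1$, and they use $ms+1+N-e=N-1$ variables.

Consider the $M^N$ polynomials $\prod_iR_i^{w_i}\delta^{M-w_i}$ with $w\in\{0,\dots,M-1\}^N$. They lie in an $\mathbb F_2$-space of dimension at most
$$\big(NM(\Delta^2+1)+1\big)^{N-1}\le(3N\Delta^2M)^{N-1}<M^N.$$
Hence their sum over some nonempty set $\Omega$ of vectors $w$ is the zero polynomial. Evaluating at $(\xi,\gamma,\lambda')$ and dividing by $\delta(\xi)^{NM}$ gives
$$\sum_{w\in\Omega}\theta^{\,w_1+w_2M+\dots+w_NM^{N-1}}=0.$$
The exponents are distinct and smaller than $M^N\le\ell$. This is impossible, because $\theta$ has degree $\ell$ over $\mathbb F_2$. ∎

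For each choice of values $\gamma_{ij}\in\mathbb F$, where $1\le i<j\le k$, output the subgraph of $X$ that keeps an edge $xy$ with $x\in V_i$ and $y\in V_j$ exactly when $p(x,y)=\gamma_{ij}$. There are at most $2^{\ell s}\le2^sn$ choices, and every $k$-clique survives in exactly one of them. Since $N\le\ell$, the running time is as claimed.

Finally, take $m\le g$ vertices of an output graph, with $m_i$ of them in $V_i$. By the claim, they span at most
$$\sum_{i<j}(s+1)(m_i+m_j)=(k^2+1)(k-1)m\le k^3m$$
edges. So one of them has degree at most $2k^3$. ∎

### 3.2 Intermediate Problems via Local Hardness

Let $\preceq$ be the subgraph relation or the induced subgraph relation. Fix one of the three counting problems and a pattern class $\mathcal H$, and write $P(\mathcal G)$ for the resulting problem on hosts from $\mathcal G$.

**Definition 9.** Let $\mathcal T\subseteq\mathcal U$ be decidable $\preceq$-closed classes. We call $\mathcal T$ *locally hard* in $\mathcal U$ if there are a constant $c$ and a computable function $g(k,n)$, non-decreasing and unbounded in $n$, such that the following holds for every $k\ge4$. Some oracle algorithm solves $\mathrm{ColClique}_k$ in time $O_k(n^c)$, and:

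- its queries to $P(\mathcal U)$ all use one fixed pattern;
- for each queried host $G$, every $G'\preceq G$ with $|G'|\le g(k,n)$ lies in $\mathcal T$.

**Lemma 10** (Gap lemma). *Assume ETH. If $P(\mathcal T)$ is FPT and $\mathcal T$ is locally hard in $\mathcal U$, then there are $\preceq$-closed classes $\mathcal G_A\subseteq\mathcal U$ with properties 1–4 of Theorem 4.*

*Suppose moreover that the oracle algorithms only test whether the answers are zero. Then the decision version of $P(\mathcal G_A)$ is not FPT for infinite $A$.*

*Proof.* Enumerate all deterministic algorithms as $\mathbb M_1,\mathbb M_2,\dots$. For $u\ge1$, let $\varphi(u)$ be the least $v\ge u$ with the following property. For all $i\le u$ and $2\le c\le u$, some instance of $\mathrm{ColClique}_{\kappa c}$ of size $n\in[u,v]$ is not solved correctly by $\mathbb M_i$ within $n^c$ steps. Fact 6 shows that $\varphi(u)$ exists, and exhaustive search computes it.

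Put $a_0=0$. Given $a_t$, let $u_t$ be the least integer $u\ge\max(t,2^{a_t})$ with $g(k,u)\ge a_t$ for all $4\le k\le t$. Set
$$J_t=[u_t,\varphi(u_t)],\qquad a_{t+1}=2^{\varphi(u_t)}.$$
Every $n\in J_t$ then satisfies
$$a_t\le\log_2n,\qquad2^n\le a_{t+1},\qquad a_t\le g(k,n)\quad(4\le k\le t).\tag{1}$$

Let $\mathcal K_t$ consist of the graphs $G\in\mathcal U$ with $|G|\le a_{t+1}$ such that every $G'\preceq G$ with $|G'|\le a_t$ lies in $\mathcal T$. This class is $\preceq$-closed and finite up to isomorphism. Define
$$\mathcal G_A=\mathcal T\cup\bigcup_{t\in A}\mathcal K_t.$$

A graph in $\mathcal K_t\setminus\mathcal T$ has $a_t<|G|\le a_{t+1}$. So a graph outside $\mathcal T$ lies in at most one $\mathcal K_t$, and its order determines $t$. This proves property 1.

If $A\setminus B$ is finite, then so is $\mathcal G_A\setminus\mathcal G_B$, and these hosts can be handled by brute force. This proves the "if" parts of properties 2 and 3.

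**Claim.** *Let $E\subseteq\mathbb N$ be infinite and disjoint from $B$. There is no constant $c$ such that, for every $k\ge4$, some oracle algorithm solves $\mathrm{ColClique}_k$ on all sizes $n\in J_t$, for all large $t\in E$, in time $O_k(n^c)$ using queries to $P(\mathcal G_B)$ with patterns of size $O_k(1)$.*

*Proof.* Suppose that $c$ exists, and remove the oracle as follows. Answer a query with host $G$ by brute force if $|G|\le\log_2n$, which takes time $O_k(n)$. Otherwise run the FPT algorithm for $P(\mathcal T)$.

Let $n\in J_t$ with $t\in E$ large. In the second case, (1) gives $a_t<|G|\le2^n\le a_{t+1}$. Since $G\in\mathcal G_B$ and $t\notin B$, we have $G\in\mathcal T$. So all answers are correct.

On these sizes, the resulting ordinary algorithm takes time $O_k(n^{c'-1})$ for an integer $c'\ge2$ independent of $k$. Choose $k=\kappa c'$, and let the algorithm for this $k$ be $\mathbb M_i$. For large $t\in E$, it solves all instances with size in $J_t$ within $n^{c'}$ steps. This contradicts the definition of $\varphi(u_t)$. ∎

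A reduction from $k$-clique to $P(\mathcal G_B)$ would contradict the claim with $E=\mathbb N\setminus B$. This proves property 4.

Next, let $E=A\setminus B$ be infinite. For fixed $k$, large $t\in E$ and $n\in J_t$, inequalities (1) show that the algorithm of Definition 9 only queries hosts in $\mathcal K_t\subseteq\mathcal G_A$. Composing it with a reduction from $P(\mathcal G_A)$ to $P(\mathcal G_B)$ would contradict the claim. This completes property 3, and the case $B=\emptyset$ completes property 2.

If only zero tests are needed, the same argument applies to the decision version of $P(\mathcal G_A)$. ∎

Let $A$ be the set of even numbers. Then $\mathcal G_A$ is decidable and $P(\mathcal G_A)$ is intermediate. The decision version reduces to the counting version, so it is not W[1]-hard either. It therefore remains to find a suitable class $\mathcal T$ in each of the three settings.

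## 4 Layered Wheels

**Definition 11.** For $k\ge1$, build an ordered rooted tree with layers $1,\dots,k$, in which every vertex $v$ has a *guardian* $m(v)$. The root forms layer 1 and is its own guardian.

Every vertex $v$ above the last layer has $12k$ children, split into two consecutive *sectors* of $6k$ children. The members of the first sector have guardian $v$, and those of the second have guardian $m(v)$. The members in positions $2k$ and $4k+1$ of a sector are its *anchors*.

The graph $F_k$ has the vertices of this tree and two kinds of edges. Consecutive vertices of a layer are adjacent, and every anchor is adjacent to its guardian.

The words ancestor, descendant and leaf refer to the tree, and every vertex counts as its own ancestor and descendant. The guardian of a non-root vertex is a proper ancestor of it. We record three properties.

**(F1)** *The girth of $F_k$ is at least $2k+3$.* A cycle runs along its deepest layer between two vertices that have edges to earlier layers. Each vertex has at most one such edge, so these are distinct anchors. Their distance in the layer is at least $2k+1$.

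**(F2)** *Every two layers are joined by an edge.* A vertex is the guardian of a sector in the next layer. Each member of that sector passes this guardian on to its own second sector, and so on.

**(F3)** *Every sector, together with its guardian, contains an odd cycle.* The guardian and the path between the two anchors form a cycle of length $2k+3$.

Each layer is a path, so (F2) gives a $K_k$ minor.

### 4.1 Decompositions

A *descent* from $v$ is the vertex set of a path in the tree from $v$ down to a leaf.

**Lemma 12.** *Choose a descent $C(v)$ from every vertex $v$. Then $F_k$ has a tree decomposition in which every bag lies in the union of three chosen descents and four further vertices.*

*Proof.* Order the leaves from left to right, and add two sentinels $-\infty$ and $+\infty$. For $a<b$, let $R(a,b)$ be the set of vertices all of whose descendant leaves lie strictly between $a$ and $b$.

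Suppose that $R=R(a,b)$ is nonempty, and let $t$ be the first layer that it meets. Call $(a,b)$ *admissible* if each of $a$ and $b$ is either a sentinel or the leaf of a chosen descent that starts in a layer at most $t$.

We first describe $N(R)$, the set of neighbours of $R$ outside $R$. The set $R$ is closed under descendants. So a vertex $z\in N(R)$ is either next to some $x\in R$ in a layer, or is the guardian of some $x\in R$. In both cases $z$ is an ancestor of $a$ or $b$. There are two possibilities.

- If $z$ lies in layer $t$ or later, then admissibility puts it on one of two chosen descents.
- Otherwise $z=m(x)$. Let $y$ be the ancestor of $x$ in layer $t-1$. The guardian of a vertex is its parent or its parent's guardian, so induction gives $z\in\{y,m(y)\}$. Since $y\notin R$, the vertex $y$ is an ancestor of $a$ or $b$. This leaves at most four choices for $z$.

We now decompose $F_k[R\cup N(R)]$ by induction on $|R|$, keeping $N(R)$ in the root bag. Choose $w\in R$ in layer $t$, and let $c$ be the leaf of $C(w)$. Then
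$$R=R(a,c)\ \dot\cup\ C(w)\ \dot\cup\ R(c,b).$$
Every vertex of $N(R(a,c))$ is an ancestor of $a$ or $c$, so there is no edge between $R(a,c)$ and $R(c,b)$. The neighbourhoods of both sets therefore lie in $N(R)\cup C(w)$. Each of the two pairs is admissible if its set is nonempty.

Take $N(R)\cup C(w)$ as the root bag, and attach the decompositions for the nonempty sets among $R(a,c)$ and $R(c,b)$. Starting from $(-\infty,+\infty)$ proves the lemma. ∎

**Lemma 13.** *Let $F=F_k[U]$ be an induced subgraph of $F_k$.*

1. *For every orientation of $F$, there is a tree decomposition of $F$ in which each bag is reachable from a set of at most seven vertices.*
2. *If $F$ is bipartite, then its treewidth is at most six.*

*Proof.* For part 1, extend the orientation to $F_k$ so that no arc enters $U$ from outside. We construct, for every $v$, a descent that is reachable from a single vertex.

Maintain the current end $x$ of the descent and a vertex $s\in\{x,m(x)\}$ from which the whole descent is reachable. Initially $x=s=v$. If $x$ is not a leaf, one of its sectors has guardian $s$. Move to an anchor $x'$ of that sector. If the edge is oriented from $s$ to $x'$, keep $s$. Otherwise replace $s$ by $x'$. In both cases the invariant is preserved.

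By Lemma 12, each bag is reachable from at most seven vertices. Intersect the bags with $U$. A directed path that ends in $U$ lies entirely in $U$, so part 1 follows.

For part 2, we construct descents with at most one vertex in $U$. Descend arbitrarily until meeting a vertex $s\in U$, if this ever happens. From then on maintain $s\in\{x,m(x)\}$. By (F3), a sector of $x$ with guardian $s$ has a member outside $U$, and we move to it. Lemma 12 now gives bags with at most seven vertices in $U$. ∎

Part 1 relaxes the dag tree decompositions of [Bre21, BR21]. It amounts to a generalised hypertree decomposition of the reachability hypergraph of [BLR23], and the algorithm carries over.

**Lemma 14.** *Let $F$ be an induced subgraph of some $F_k$, and let $S$ be a $d$-degenerate graph. Given a list of allowed images for each vertex of $F$, the homomorphisms from $F$ to $S$ that respect the lists can be counted in time $f(|F|,d)\cdot|S|^{O(1)}$.*

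*Proof.* Orient $S$ with out-degrees at most $d$. Every homomorphism induces an orientation of $F$, so we count separately for each orientation. Find the decomposition of Lemma 13 by brute force.

For each bag, guess the images of its at most seven generating vertices and follow arcs. This gives a table of at most $|S|^7(d+1)^{|F|}$ maps that includes the restriction of every homomorphism being counted. Discard the maps that violate a list or an arc inside the bag.

The desired homomorphisms are exactly the maps whose restriction to every bag lies in its table. Dynamic programming over the tree counts them. ∎

### 4.2 Hardness via Layered Wheels

The next construction follows the F-gadget reduction of [BR21]: one variable is copied along each connected set, here a layer.

Let $X$ be an instance of $\mathrm{ColClique}_k$. The graph $S(X)$ has a vertex $(v,x)$ for every $i$, every $v$ in layer $i$ of $F_k$, and every $x\in V_i$. We call $v$ its *colour*. For each edge $vv'$ of $F_k$, we join $(v,x)$ to $(v',x')$ in the following two cases:

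- $v$ and $v'$ lie in the same layer and $x=x'$;
- $v$ and $v'$ lie in different layers and $xx'\in E(X)$.

The colouring is a homomorphism from $S(X)$ to $F_k$. A homomorphism from $F_k$ to $S(X)$ is *colour-prescribed* if it maps every $v$ to a vertex of colour $v$. Define the increasing function
$$d(k)=(2k^3+1)\,|F_k|.$$

**Lemma 15.** *The colour-prescribed homomorphisms from $F_k$ to $S(X)$ are in bijection with the $k$-cliques of $X$. If every subgraph of $X$ on at most $g$ vertices is $2k^3$-degenerate, then every subgraph of $S(X)$ on at most $g$ vertices is $d(k)$-degenerate.*

*Proof.* A colour-prescribed homomorphism has a constant second coordinate on each layer. By (F2), the $k$ resulting vertices of $X$ form a clique. Conversely, each clique defines such a homomorphism.

Now take a nonempty set $Y$ of at most $g$ vertices of $S(X)$ and project it to $X$. Some vertex $x$ of the projection has at most $2k^3$ neighbours in the projection. Every vertex of $X$ has at most $|F_k|$ preimages. So a vertex of $Y$ above $x$ has at most $d(k)$ neighbours in $Y$. ∎

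## 5 No Dichotomy for #Sub and #IndSub in Monotone Classes

Let $\mathcal H$ consist of the graphs $H_k=C_{2k+1}+K_k^{(1)}$ for $k\ge4$, and let $\mathcal U$ be the class of 2-degenerate graphs. A graph in $\mathcal U$ is *tame* if it is of one of two forms:

- it is bipartite;
- it equals $C_{2k+1}+B$ for some $k\ge4$, where $B$ is a subgraph of $X^{(1)}$ for some $2k^3$-degenerate graph $X$.

The class $\mathcal T$ of tame graphs is monotone. It is decidable, since we may take $|X|\le2|B|$.

**Lemma 16.** *Counting copies and induced copies of patterns from $\mathcal H$ is FPT on $\mathcal T$.*

*Proof.* A tame host contains no copy of $H_k$ unless it equals $C_{2k+1}+B$ with the same $k$. In that case, let $X'$ be the graph on the vertices of degree at least three in $B$, where two vertices are adjacent if they have a common neighbour in $B$.

These are original vertices of $X$, so $X'$ is a subgraph of $X$. The copies of $K_k^{(1)}$ in $B$ correspond bijectively to the $k$-cliques of $X'$, and all of them are induced. Since $X'$ is $2k^3$-degenerate, its $k$-cliques can be counted in FPT time [CN85]. ∎

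*Proof of Theorem 2 and its case of Theorem 4.* Apply Lemma 8 to an instance of $\mathrm{ColClique}_k$. For each graph $X$ in the list, query the pattern $H_k$ and the host $C_{2k+1}+X^{(1)}$. The answer is the number of $k$-cliques of $X$, so zero tests suffice.

A subgraph of this host on at most $\lfloor g(k,n)/2\rfloor$ vertices involves at most $g(k,n)$ vertices of $X$, and is therefore tame. Thus $\mathcal T$ is locally hard in $\mathcal U$, with the same hosts for copies and for induced copies. Lemmas 10 and 16 complete the proof. ∎

## 6 No Dichotomy for #Hom with Hereditary Patterns

Let $\mathcal H$ consist of all forests and all induced subgraphs of the graphs $F_k$. This class is hereditary. It is decidable by (F1), since only values $k\le|H|$ need to be tried for a graph $H$ with a cycle.

A graph is now *tame* if it is bipartite, or if it is $d(o)$-degenerate, where $o$ is the length of its shortest odd cycle. The class $\mathcal T$ of tame graphs is decidable and monotone. Let $\mathcal U$ be the class of all graphs.

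**Lemma 17.** *$\#\mathrm{Hom}(\mathcal H\to\mathcal T)$ is FPT.*

*Proof.* If $H$ is bipartite, its treewidth is at most six by Lemma 13, and standard dynamic programming applies.

Suppose that $H$ has an odd cycle. If $G$ has no odd cycle of length at most $|H|$, the answer is zero. Otherwise $G$ is $d(|H|)$-degenerate, and Lemma 14 applies. ∎

*Proof of Theorem 3 and its case of Theorem 4.* Let $X$ be a graph in the list of Lemma 8. For $U\subseteq V(F_k)$, let $S_U$ be obtained from $S(X)$ by deleting the vertices with colours in $U$. By inclusion–exclusion,
$$\sum_{U\subseteq V(F_k)}(-1)^{|U|}\,\#\mathrm{Hom}(F_k\to S_U)$$
counts the homomorphisms that use every colour.

Composing such a homomorphism with the colouring gives an automorphism of $F_k$. By Lemma 15, the sum therefore equals $|\mathrm{Aut}(F_k)|$ times the number of $k$-cliques of $X$.

Each $S_U$ maps homomorphically to $F_k$, so all its odd cycles are longer than $k$. Its subgraphs on at most $g(k,n)$ vertices are $d(k)$-degenerate by Lemma 15, and hence tame. Thus $\mathcal T$ is locally hard, and Lemmas 10 and 17 complete the proof. ∎

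## 7 No Dichotomy for Cliques in Hereditary Classes

We work with independent sets and take complements at the end. Let $I(D)$ be the *independence polynomial* of a graph $D$, whose coefficient of $z^j$ is the number of independent sets of size $j$.

**Definition 18.** An *$F$-layout* of $D$ is a colouring $\chi:V(D)\to V(F)$ such that:

1. distinct vertices of the same colour are adjacent;
2. vertices whose colours are distinct and non-adjacent in $F$ are non-adjacent.

Its *slack graph* has vertex set $V(D)$. Its edges are the non-edges of $D$ whose ends have adjacent colours.

The graph $D$ is *tame* if it has an $F$-layout for some forest $F$, or if, for some $k$, it has an $F_k$-layout with a $d(k)$-degenerate slack graph.

The class $\mathcal T$ of tame graphs is hereditary. It is decidable: only forests with at most $|D|$ vertices matter, and for $k>|D|$ the colours used induce a forest by (F1).

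### 7.1 Upper Bounds

The algorithm is not given a layout. We treat the cases $k\ge j$ and $k<j$ separately, where $j$ is the size of the independent sets to be counted. Both procedures may report failure, but neither returns a wrong answer.

**Lemma 19.** *There is a polynomial-time algorithm that, given $D$ and $j\le|D|$, computes $I(D)$ modulo $z^{j+1}$ or reports failure. It succeeds if $D$ has a layout over a forest, or an $F_k$-layout with $k\ge j$.*

*Proof.* First suppose that $D$ has a layout over a forest, and compute the decomposition of Fact 7.

Suppose that a bag contained two distinct non-adjacent colours. They are either in different components of the forest or separated by a third colour. In both cases the bag would induce a graph with a clique cutset. So every bag has at most two colours, and hence no independent set of size three.

The algorithm checks this last property and reports failure if it is violated. Otherwise, dynamic programming over the $O(|D|^2)$ independent subsets of each bag computes $I(D)$.

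For the general case we use a standard recursion for ratios of independence polynomials; see, for example, [SS05]. Define the power series $\rho(D,x)=I(D)/I(D-x)$. Let $y_1,\dots,y_r$ be the neighbours of $x$. From $I(D)=I(D-x)+zI(D-N[x])$ we obtain
$$\rho(D,x)=1+z\prod_{i=1}^r\rho\big(D-\{x,y_1,\dots,y_{i-1}\},\,y_i\big)^{-1}.$$
By induction on $j$, the series $\rho(D,x)$ is unchanged modulo $z^{j+1}$ when $D$ is replaced by any induced subgraph containing the ball of radius $j$ around $x$.

Order the vertices as $x_1,x_2,\dots$, and write
$$I(D)=\prod_i\rho\big(D[\{x_1,\dots,x_i\}],x_i\big).$$
Modulo $z^{j+1}$, each factor can be computed from two independence polynomials of graphs inside a ball of radius $j$.

In an $F_k$-layout, the colours of such a ball lie in a ball of radius $j$ in $F_k$. For $k\ge j$, that ball induces a forest by (F1). So the first part of the proof applies. ∎

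For small $k$, we recover enough of the layout by a bounded search. This is related to the recovery of sparse graphs by Gajarský and Král' [GK18], and we give a direct proof.

**Lemma 20.** *There is an algorithm that, given $D$ and $k$, computes $I(D)$ or reports failure in time $f(k)\cdot|D|^{O(1)}$. It succeeds if $D$ has an $F_k$-layout with a $d(k)$-degenerate slack graph.*

*Proof.* Write $F=F_k$, $K=|F|$ and $d=d(k)$.**The search.** A node of the search tree holds a sequence $Z$ of vertices with guessed colours. Initially $Z$ is empty. A colour is *full* if at least $d+1$ vertices of $Z$ have it, and the first $d+1$ of them are its *witnesses*.

Let $L$ be the set of full colours. The *type* of $x\notin Z$ is the set of full colours that have a witness adjacent to $x$. Call a component of $F[L]$ *small* if it has at most two vertices, and *large* otherwise.

**Claim.** *If $i$ lies in a large component, $h\in V(F)$, and $N_F[h]\cap L=N_F[i]\cap L$, then $h=i$.*

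*Proof.* Otherwise $h$ is adjacent to $i$. Since $F$ has no triangle, the common set lies in $\{h,i\}$. But then the component of $i$ is small. ∎

A vertex outside $Z$ gets *label* $i$ if its type is $N_F[i]\cap L$ for a colour $i$ in a large component. It gets label $Q$ if its type is the vertex set $Q$ of a small component. By the claim, a vertex has at most one label. We perform three tests.

1. Every vertex outside $Z$ has a label.
2. Any two vertices with the same label $i$ are adjacent, and no three vertices with the same label $Q$ form an independent set.
3. Vertices with different labels are non-adjacent, unless their labels are adjacent colours.

If a test fails, at most three vertices exhibit the failure. We append them to $Z$ and branch over their colours. The search stops at depth $K(2d+1)$, so its size and $|Z|$ are bounded in terms of $k$.

**Counting.** Suppose that all tests pass. Then $D-Z$ is the disjoint union of a graph $D_0$, whose labels form an $F$-layout, and of graphs with no independent set of size three. We abandon the node unless the slack graph of $D_0$ is $(K+1)d$-degenerate.

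If it is, then we compute
$$I(D)=\sum_Yz^{|Y|}\,I\big(D-Z-N(Y)\big),$$
where $Y$ ranges over the independent subsets of $Z$. Each polynomial on the right factors over the parts of $D-Z$. The parts other than $D_0$ are handled by enumeration.

An independent set of $D_0-N(Y)$ uses each colour at most once. Those with colour set $U$ correspond to the homomorphisms from $F[U]$ to the slack graph that send each $u\in U$ to a remaining vertex of colour $u$. Lemma 14 counts these. This computation is correct whether or not the guesses were right.

**Success.** Let $\chi$ be a layout with a $d$-degenerate slack graph, and follow the branch whose guesses agree with $\chi$. Call $x\notin Z$ *deceptive* if some full colour $i\in N_F[\chi(x)]$ has no witness adjacent to $x$.

In that case $i\ne\chi(x)$, and $x$ is adjacent in the slack graph to all $d+1$ witnesses of $i$. Witnesses never change along the branch, and the slack graph has no $K_{d+1,d+1}$. Hence at most $Kd$ vertices are ever deceptive.

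A vertex $x$ that is not deceptive has type $N_F[\chi(x)]\cap L$. If its colour is also full, then its label is $\chi(x)$ or the small component containing $\chi(x)$. Such vertices pass all tests among themselves.

So every failed test appends a vertex that is deceptive or whose colour is not yet full. The first event happens at most $Kd$ times, and the second at most $K(d+1)$ times. All tests therefore pass at some depth at most $K(2d+1)$.

At that node, the claim shows that every non-deceptive vertex of $D_0$ is labelled with its true colour. After deleting at most $Kd$ vertices, the slack graph of $D_0$ is thus a subgraph of the slack graph of $\chi$. So it is $(K+1)d$-degenerate, and the node is not abandoned. ∎

**Corollary 21.** *Counting independent sets of size $j$ is FPT on $\mathcal T$.*

*Proof.* We may assume $j\le|D|$. Run the algorithm of Lemma 19. If it fails, then the tame graph $D$ has an $F_k$-layout with a $d(k)$-degenerate slack graph for some $k<j$. Run the algorithm of Lemma 20 for each such $k$. ∎

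### 7.2 Lower Bounds

**Lemma 22.** *For counting independent sets, $\mathcal T$ is locally hard in the class of all graphs with respect to induced subgraphs, and zero tests suffice.*

*Proof.* Let $X$ be a graph in the list of Lemma 8. Define $D(X)$ on the vertex set of $S(X)$. Two distinct vertices are adjacent in $D(X)$ if they have the same colour, or if they have adjacent colours and are non-adjacent in $S(X)$.

The colours form an $F_k$-layout of $D(X)$ whose slack graph is $S(X)$. An independent set of size $|F_k|$ contains one vertex of each colour, so such sets correspond to the colour-prescribed homomorphisms from $F_k$ to $S(X)$. By Lemma 15, one exists if and only if $X$ has a $k$-clique.

The same lemma shows that every induced subgraph of $D(X)$ on at most $g(k,n)$ vertices is tame. ∎

*Proof of Theorem 1 and its case of Theorem 4.* By Corollary 21 and Lemma 22, Lemma 10 applies to $\#\mathrm{IndSub}$ with edgeless patterns. Complementing all hosts preserves heredity and decidability, and turns independent sets into cliques. ∎
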